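\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\MS}{\overline{\rm MS}}
\newcommand{\dd}{{\rm d}}
\newcommand{\KK}{{\cal K}}
\newcommand{\II}{{\cal I}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\thispagestyle{empty}
\begin{center}
\vspace*{2cm}
{\Large\bf The pole mass renormalon of QCD\\[0.2cm]
beyond the large-$N_f$ limit}\\[2cm]
{\bf Abstract}
\end{center}
The renormalization group fixes the leading infrared renormalon of the
pole mass except for one constant. We derive the complete $1/N_f$
correction to this constant in the nonabelian gauge theory. Its $C_A$
part is an explicit, convergent two-dimensional integral over the
one-loop quark triangle. To obtain it we sum the next-to-leading terms
of the flavour expansion of the static potential to all orders in the
coupling, including gluon self-interactions. The same diagrams supply
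the nonabelian terms in the position and the strength of the
singularity. The all-order expression reproduces the known two-loop
potential, and its sensitivity to a dimension-two gluon condensate
cancels.

\newpage
\setcounter{page}{1}

{\bf 1.} The size of a renormalon is much harder to calculate than its
position or its strength. The best studied example is the series that
converts the $\MS$ mass of a heavy quark into its pole mass,
\begin{equation}\label{series}
m_{\rm pole}=m_{\MS}+\sum_{n\ge0}r_n\,\alpha^{n+1},
\end{equation}
where $\alpha=\alpha(\mu)$ is the $\MS$ coupling with $N_f$ massless
flavours. Its factorial divergence was found in
Refs.~\cite{BB94,BSUV94}. Beneke \cite{BEN94} then showed that
\begin{equation}\label{general}
r_n=N\mu\left(\frac{\beta_0}{2\pi}\right)^{n}
\frac{\Gamma(n+1+b)}{\Gamma(1+b)}\,\big(1+O(1/n)\big),
\qquad b=\frac{\beta_1}{2\beta_0^2},
\end{equation}
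and that the $\beta$-function determines everything here but $N$. Our
conventions are
$\dd(4\pi/\alpha)/\dd\ln\mu^2=\beta_0+\beta_1\alpha/(4\pi)+\ldots$ and
\begin{equation}\label{betas}
\beta_0=\beta_f+\tfrac{11}{3}C_A,\qquad
\beta_1=(5C_A+3C_F)\beta_f+\tfrac{34}{3}C_A^2,\qquad
\beta_f=-\tfrac43TN_f .
\end{equation}

For $|N_f|\to\infty$ a single chain of quark bubbles gives
$N_0=C_Fe^{5/6}/\pi$. In Ref.~\cite{BEN94} one class of $1/N_f$
corrections was evaluated in the abelian theory, and the question was
raised which diagrams turn $\beta_f$ into $\beta_0$ in the nonabelian
one. Since then $N$ has been estimated from the first few $r_n$
\cite{PIN01,BMNS,KOM17,MSR} and from stochastic perturbation theory
\cite{BBP}, but $N_0$ has remained the only exact value in QCD
\cite{BEN21}. An exact treatment exists in the Gross--Neveu model, at
the first nontrivial order of its flavour expansion \cite{MS26}. For the
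static potential, Grozin summed the abelian next-to-leading terms by a
method that does not apply to the nonabelian ones \cite{GRO16}. The
restoration of $\beta_0$ has been traced diagrammatically for
ultraviolet renormalons \cite{BEN99}.

In this letter we carry out the full next-to-leading order calculation
in QCD. We find
\begin{align}\label{main}
r_n=N_0\,\mu\left(\frac{\beta_f}{2\pi}\right)^{n}n!\,\Big\{1
+\frac1{\beta_f}\Big[&\frac{11}{3}C_A\,n
+\frac{5C_A+3C_F}{2}\,(\ln n+\gamma_E)\nonumber\\
&+C_F\nu_F+C_A\nu_A+O(1/n)\Big]+O(1/\beta_f^2)\Big\}.
\end{align}
The terms that grow with $n$ come out of the diagrams and agree with the
expansion of Eq.~(\ref{general}). Hence
\begin{equation}\label{norm}
N=\frac{C_F}{\pi}\,e^{5/6}\left[1+\frac{C_F\nu_F+C_A\nu_A}{\beta_f}
+O(1/\beta_f^2)\right].
\end{equation}
The abelian constant is $\nu_F=-1.7767$. The new one is
\begin{equation}\label{nuA}
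\nu_A=-\frac{\nu_F}{2}-\frac{16451}{4608}-\frac{63}{32}\ln\frac32
-\frac{15}{32}\ln\frac65-\II ,
\end{equation}
with $\II$ the integral in Eq.~(\ref{integral}) below. As in
Ref.~\cite{BEN94}, the flavour expansion of $N$ is defined by expanding
$r_n$ in $1/N_f$ first and taking $n$ large afterwards.\\

{\bf 2.} Let $V(q)=-4\pi C_F\alpha_V(q)/q^2$ be the static potential in
momentum space. It was shown to all orders in Ref.~\cite{BEN98} (see
also \cite{HSSW}) that the linear infrared sensitivity of the pole mass
is that of
\begin{equation}\label{dm}
\delta m(\mu)=-\frac12\int_{|\vec q\,|<\mu}\frac{\dd^3q}{(2\pi)^3}\,V(q)
=\frac{C_F}{\pi}\int_0^\mu\dd q\,\alpha_V(q).
\end{equation}
We may therefore read off Eq.~(\ref{main}) from the series for
$\delta m$. We expand in $1/\beta_f$ at fixed $a=\beta_f\alpha/(4\pi)$
and write
\begin{equation}\label{Wdef}
\frac{4\pi}{\alpha_V(q)}=\beta_f\,\ell(q)+W+O(1/\beta_f),\qquad
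\ell(q)=\frac1a+\ln\frac{q^2}{\mu^2}-\frac53 .
\end{equation}
Our task is to find $W$ to all orders in $a$. Functions of $\ell$ and
Borel integrals will always stand for their power series in $a$.

We work in Euclidean space and in Landau gauge, with the coupling
absorbed into the gluon field. After the light quarks are integrated
out, the gluon action is proportional to $\kappa=\beta_f/(16\pi^2)$. The
propagator is the transverse projector divided by $\kappa p^2\ell(p)$,
and each vertex is the sum of the tree vertex and a renormalized quark
loop. The flavour expansion is the loop expansion of this action.

We need the three-gluon vertex $-i\kappa f^{abc}\Gamma$ for momenta $p_i$
and transverse polarizations $\epsilon_i$. A $d^{abc}$ term is excluded
by charge conjugation. Put $s_i=p_i^2$, $\ell_i=\ell(p_i)$ and
$f_i^{\mu\nu}=p_i^\mu\epsilon_i^\nu-\epsilon_i^\mu p_i^\nu$. The quark
loop is given in Eqs.~(3.8)--(3.10) of Ahmadiniaz and Schubert
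\cite{AS12}. Setting $\dot G_{B12}=1-2x_3$ (and cyclic) there, doing the
proper time integral and adding the tree vertex, one has
\begin{equation}\label{vertex}
\Gamma=\sum_{\rm cyclic}\Big[\ell_1\,\epsilon_3\!\cdot\!f_1\!\cdot\!\epsilon_2
+6F_3\,{\rm tr}(f_1f_2)\,\epsilon_3\!\cdot\!p_1\Big]
+6H\,{\rm tr}(f_1f_2f_3),
\end{equation}
\begin{equation}\label{FH}
\{F_i,\,H\}=\int_{x_j\ge0}\!\dd^3x\,\delta\Big(1-\sum x_j\Big)\,
\frac{\{x_i^2(1-x_i),\ \sum_{j<k}x_jx_k-2x_1x_2x_3\}}
{x_2x_3s_1+x_1x_3s_2+x_1x_2s_3}.
\end{equation}

The three momenta span a plane. Let $\Delta=p_1\wedge p_2$, so that
$\Delta^2=s_1s_2-(p_1\cdot p_2)^2$. As polarizations of gluon $i$ take
the vector $e_i$ obtained by rotating $p_i/|p_i|$ through $90^\circ$ in
the plane, and two unit vectors $e_\perp$ normal to the plane. The
nonzero components of Eq.~(\ref{vertex}) are
\begin{equation}\label{components}
\Gamma(e_1,e_2,e_3)=-\frac{\Delta A_0}{\sqrt{s_1s_2s_3}},\qquad
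\Gamma(e_\perp,e_\perp,e_3)=\frac{\Delta A_3}{\sqrt{s_3}}
\end{equation}
and the cyclic images of the second one, where
\begin{align}\label{A}
A_0&=s_1\ell_1+s_2\ell_2+s_3\ell_3
+12\,(s_1s_2F_3+s_2s_3F_1+s_3s_1F_2),\nonumber\\
A_3&=\ell_1+\ell_2+6s_3H+6\,(s_1+s_2-s_3)F_3 ,
\end{align}
and $A_1$, $A_2$ follow cyclically.

From now on $p_3=q$, $\ell=\ell_3$, and we use units with $q^2=1$. Thus
$\ell_i=\ell+y_i$ with $y_i=\ln s_i$. We also write $c_i=p_i\cdot q$,
$k=(p_1-p_2)/2$ and $\int_k=\int\dd^4k/\pi^2$.\\

{\bf 3.} By nonabelian exponentiation \cite{EXP}, the logarithm of the
Wilson loop receives the following corrections of relative order
$1/\beta_f$:
\begin{itemize}
\item[(a)] the gluon self-energy with two cubic vertices, and the ghost
loop;
\item[(b)] a cubic vertex with all three gluons attached to the sources;
\item[(c)] two crossed gluons attached to the sources, with colour factor
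$-C_FC_A/2$;
\item[(d)] the gluon self-energy with one quartic vertex.
\end{itemize}
Write $V=-C_FU$, so that $U_0(q)=1/(\kappa\ell)$. A correction $\delta U$
contributes $-16\pi^2\delta U/U_0^2$ to $W$.

(a) We sum the squares of the components (\ref{components}) and average
over the three polarizations of the external gluon. With the symmetry
factor $1/2$ and the ghost loop this gives
\begin{equation}\label{Wa}
W_a=C_A\int_k\frac{\Delta^2}{s_1s_2}
\left[\frac13-\frac{Y}{6\ell_1\ell_2}\right],\qquad
Y=\frac{A_0^2}{s_1s_2}+\frac{2A_1^2}{s_1}+\frac{2A_2^2}{s_2}+2A_3^2 .
\end{equation}

(b) Let $v$ be the unit vector along the sources, with $v\cdot q=0$, and
let $\omega=v\cdot p_1$. The time ordering of the two gluons on the same
source yields a factor $1/\omega$. Both sources together give
\begin{equation}
W_b=C_A\int_k\frac{\ell}{s_1s_2\ell_1\ell_2}\,
\frac{\Gamma(P_1v,P_2v,v)}{\omega},
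\end{equation}
where $P_i$ projects transversely to $p_i$. The integral does not depend
on the direction of $v$ in the three-space normal to $q$, so we average
over it. Then $\eta=v\cdot e_3$ is uniform on $[-1,1]$,
$\omega=\eta\Delta$ and $v\cdot e_i=\eta c_i/\sqrt{s_i}$. By
Eq.~(\ref{components}), $\Gamma/\omega$ is regular at $\omega=0$ and its
average is
\begin{equation}\label{X}
X=\frac23\left(A_3+\frac{c_1A_1}{s_1}+\frac{c_2A_2}{s_2}\right)
-\frac{c_1c_2A_0}{3s_1s_2}.
\end{equation}

(c) Let $D(\tau,r)$ be the propagator of $v\cdot A$. Two exchanged gluons
with time extents $\tau_1,\tau_2$ cross for a range $|\tau_1-\tau_2|$ of
their relative position. A gluon that returns to its source after a time
$|\tau|$ crosses an exchanged one for a range $|\tau|$. Therefore
\begin{align}
\delta U_c(r)={}&-\frac{C_A}{4}\int\dd\tau_1\dd\tau_2\,|\tau_1-\tau_2|\,
D(\tau_1,r)D(\tau_2,r)\nonumber\\
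&+\frac{C_A}{2}\,U_0(r)\int\dd\tau\,|\tau|\,D(\tau,0).
\end{align}
The Fourier transform of $|\tau|$ is the finite part of $-2/\omega^2$,
and each propagator has a numerator $1-\omega^2/s_i$. The average over
$v$ replaces $1/\omega^2$ by $-1/\Delta^2$ and $\omega^2$ by
$\Delta^2/3$. We obtain
\begin{gather}\label{Wc}
W_c=\frac{C_A}{2}\int_k\left[\frac{\ell^2Z}{s_1s_2\ell_1\ell_2}
-\sum_{i=1,2}\frac{\ell\,Z_i}{s_i\ell_i}\right],\\
Z=\frac1{\Delta^2}+\frac1{s_1}+\frac1{s_2}-\frac{\Delta^2}{3s_1s_2},
\qquad Z_i=\frac1{\Delta^2}+\frac1{s_i}.\nonumber
\end{gather}
The logarithmic divergences at $p_1=0$ and $p_2=0$ cancel in the
integrand. The factor $1/\Delta^2$ is integrable, because $|\Delta|$ is
the length of the three-vector $k_\perp$ normal to $q$.

Together, $W_a+W_b+W_c=C_A\int_k\KK$ with
\begin{gather}\label{KK}
\KK=\frac{K(\ell)}{s_1s_2\ell_1\ell_2}+\frac{\Delta^2}{3s_1s_2}
-\sum_{i=1,2}\frac{\ell\,Z_i}{2s_i\ell_i},\\
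\label{K}
K(\ell)=-\frac{\Delta^2}{6}\,Y+\ell X+\frac{\ell^2}{2}\,Z .
\end{gather}
At fixed $k$, $K(\ell)$ is a quadratic polynomial in $\ell$.

(d) The tree quartic vertex gives only a gluon mass term. The quark box
gives the two-loop vacuum polarization with one dressed gluon. Its vertex
graph has colour factor $C_F-C_A/2$ and its two quark self-energy graphs
have $C_F$. The sum is thus $C_F-C_A/2$ times the abelian result, plus
$C_A/2$ times the self-energy graphs. The abelian contribution to
$\dd W/\dd\ln q^2$ is known to be
$\int_0^\infty\dd u\,e^{-u\ell}w_F(u)$ with \cite{BEN93,BRO93}
\begin{equation}\label{wF}
w_F(u)=\frac{32}{2-u}\sum_{j=2}^\infty\frac{(-1)^jj}{(j^2-(1-u)^2)^2}
=3+\left(\frac{23}{2}-12\zeta_3\right)u+\ldots
\end{equation}

In the self-energy graphs let the gluon have momentum $p'$, and put
$r=p-p'$. The inverse quark propagator is multiplied by
$1+\int\dd x\,h(x)/(\beta_f\ell(p'))$, where $x=p'^2/p^2$ and $h$ is the
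angular average of $[p\cdot r+2(p\cdot p')(r\cdot p')/p'^2]/r^2$. One
finds $h=3/2-x$ for $x<1$ and $h=1/(2x^2)$ for $x>1$. With
$1/\ell(p')=\int_0^\infty\dd u\,e^{-u\ell}(p'^2)^{-u}$, the two loop
integrals, continued analytically in $u$, are
\begin{gather}
\int_0^\infty\dd x\,x^{-u}h(x)=\frac{3}{(1-u^2)(2-u)},\nonumber\\
\int_p\frac{\frac23p_\perp^2-p\cdot(p+q)}{(p^2)^{1+u}(p+q)^2}
=\frac{1}{u(1-u)(3-u)} .
\end{gather}
The uncorrected bubble is $-3\beta_f$ times the second integral at
$u\to0$. Correcting either quark line therefore gives six times the
product of the two integrals. Including the colour factor, the
contribution to $W$ is $C_A\int_0^\infty\dd u\,e^{-u\ell}\phi(u)/u$ with
\begin{equation}\label{phi}
\phi(u)=\frac{9}{(1-u)^2(1+u)(2-u)(3-u)}=\frac32+\frac{11}{4}u+\ldots
\end{equation}
The pole at $u=0$ is a $q$-independent ultraviolet divergence. A cutoff
on $p'$ gives the same result up to a constant and a gluon mass term.\\

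{\bf 4.} We turn to the ultraviolet behaviour of $\int_k\KK$. Let
$\xi=\cos\theta$, with $\theta$ the angle between $k$ and $q$, and put
\begin{equation}
\sigma=k^2+\tfrac14,\qquad y=\ln\sigma,\qquad L=\ell+y .
\end{equation}
Then
\begin{gather}\label{coordinates}
s_{1,2}=\sigma\mp\xi\sqrt{\sigma-\tfrac14},\qquad
c_{1,2}=-\tfrac12\pm\xi\sqrt{\sigma-\tfrac14},\qquad
\Delta^2=(\sigma-\tfrac14)(1-\xi^2),\\
\int_k(\cdots)=\int_{1/4}^\infty\dd\sigma\,(\sigma-\tfrac14)
\langle\cdots\rangle,\qquad
\langle\cdots\rangle=\frac2\pi\int_0^\pi\dd\theta\,\sin^2\theta\,(\cdots).
\nonumber
\end{gather}
In Eq.~(\ref{FH}) substitute $x_1=(1-x_3)t$ and $x_2=(1-x_3)(1-t)$. The
measure divided by the denominator becomes
\begin{equation}\label{param}
\frac{\dd x_3\,\dd t}{x_3\,[(1-t)s_1+ts_2]+(1-x_3)\,t(1-t)} .
\end{equation}
The $x_3$ integral is elementary, and for large $\sigma$
\begin{equation}
6\sigma H\simeq y+\frac52,\qquad
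12\sigma F_{1,2}\simeq y+\frac76,\qquad
6\sigma F_3\simeq1-\frac{1-\xi^2}{3\sigma}.
\end{equation}
It follows that
\begin{align}\label{Aexp}
A_0&\simeq2\sigma(L+1)+L+y+\tfrac53-\tfrac13\xi^2,\qquad
A_{1,2}\simeq2L+\tfrac52,\nonumber\\
A_3&\simeq2(L+1)+\big(y+\tfrac56-\tfrac13\xi^2\big)/\sigma ,
\end{align}
and hence $X\simeq\frac23(2+\xi^2)(L+1)$ and
\begin{equation}
Y\simeq12(L+1)^2+\frac{4(L+1)^2\xi^2
+4(L+1)(L+3y+\frac{10}{3}-\xi^2)+(4L+5)^2}{\sigma}.
\end{equation}
Half-integer powers of $\sigma$ drop out of $\KK$ by the symmetry
$1\leftrightarrow2$. We also need
$s_1s_2\simeq\sigma^2-\sigma\xi^2$,
$\ell_1\ell_2\simeq L^2-(L+1)\xi^2/\sigma$, $\langle\xi^2\rangle=1/4$ and
$\langle\xi^4\rangle=1/8$. Up to logarithms in the remainder, the result
is
\begin{equation}\label{asym}
(\sigma-\tfrac14)\langle\KK\rangle=J_0+\frac{J_1}{\sigma}+O(\sigma^{-2}),
\qquad J_0=\frac14-\frac{3(L+1)^2}{2L^2},
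\end{equation}
where the contributions to $J_1$ are
\begin{align}\label{table}
\mbox{gluon loop:}\quad&-\frac{25}{12}-\frac{13}{2L}-\frac{121}{24L^2}
-\frac{3}{4L^3}-\frac1{4L^4}-\frac{3y(L+1)}{2L^2},\nonumber\\
\mbox{ghost loop:}\quad&-\frac1{12},\qquad
\mbox{(b):}\quad\frac{3\ell(L+1)}{2L^2},\qquad
\mbox{(c):}\quad-\frac{3\ell}{L}.
\end{align}
Their sum is
\begin{equation}\label{J1}
J_1=-\frac{11}{3}-\frac5L-\frac{\frac{121}{24}+3y}{L^2}
-\frac{3}{4L^3}-\frac1{4L^4}.
\end{equation}
The subtracted integral
\begin{equation}\label{R}
R(\ell)=\int_0^\infty\dd\sigma\left[\Theta(\sigma-\tfrac14)
(\sigma-\tfrac14)\langle\KK\rangle-J_0
-\Theta(\sigma-1)\frac{J_1}{\sigma}\right]
\end{equation}
converges at each order in $1/\ell$. With a cutoff $\sigma<M$ we have,
up to terms that vanish as $M\to\infty$,
\begin{gather}\label{cutoff}
\int_k\KK=R(\ell)+G(\ell)+\left[\int_0^M\dd\sigma\,J_0-G(\ell_M)+3
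-\frac{3\ell}{\ell_M}\right],\\
G(\ell)=\frac{11}{3}\ell+8\ln\ell-\frac{121}{24\ell}-\frac{3}{8\ell^2}
-\frac1{12\ell^3},\nonumber
\end{gather}
where $\ell_M=\ell+\ln M$. When dimensions are restored,
$M\propto1/q^2$ and $\ell_M$ is independent of $q$. The square bracket
is then of the form
\begin{equation}\label{local}
d_0+d_1\ell+d_2/q^2,\qquad d_1=O(a),
\end{equation}
with $q$-independent $d_j$.

The cutoff breaks gauge invariance, so we must relate this result to the
dimensionally regularized one. Order by order in $a$, the two differ by
local counterterms for the divergent subgraphs that contain the cut-off
loop. At our order each counterterm is inserted once into a leading order
graph. Those of the gluon self-energy give $d_0$ and $d_2$. Those of the
light and static quark self-energies and of their gluon vertices are
$O(a)$. They rescale the quark bubble or the exchanged propagator, and
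so give $d_0$ and $d_1$. A static mass counterterm does not affect
$V(q)$. The $\MS$ result for $W$ thus differs from $C_A(R+G)$ plus the
contribution (d) only by terms of the form (\ref{local}).

Now $d_2=0$, because both expressions depend on $q$ only through
logarithms. Furthermore $\dd(4\pi/\alpha_V)/\dd\ln q^2$ is independent
of $\mu$. At leading order $\ell$ is $\mu$-independent while $a$ runs,
so $d_1$ cannot depend on $a$. Being $O(a)$, it vanishes.

Define $\tilde R$ by
$R(\ell)=R(\infty)+\int_0^\infty\dd u\,e^{-u\ell}\tilde R(u)$. We have
arrived at
\begin{equation}\label{Wprime}
\frac{\dd W}{\dd\ln q^2}=\frac{11}{3}C_A
+\int_0^\infty\dd u\,e^{-u\ell}\,w(u),\qquad w=C_Fw_F+C_Aw_A,
\end{equation}
\begin{equation}\label{wA}
w_A(u)=8+\frac{121}{24}u+\frac38u^2+\frac1{24}u^3-u\tilde R(u)
-\frac12w_F(u)-\phi(u).
\end{equation}
In particular $w_0\equiv w(0)=5C_A+3C_F$.

The function $w$ is analytic for $|u|<1$. For $w_F$ and $\phi$ this is
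explicit. $\tilde R$ is obtained from Eq.~(\ref{R}) by taking partial
fractions in $\ell$, dropping the $\ell$-independent term and replacing
\begin{equation}\label{rules}
1/\ell_i\to s_i^{-u},\qquad 1/L^{j+1}\to u^j\sigma^{-u}/j! .
\end{equation}
Up to logarithms, the resulting integrand is bounded by
$\sigma^{-2}\max(1,|\sigma^{-u}|)$ at large $\sigma$ and by
$|\sigma^{-u}|$ at small $\sigma$. Near $p_1=0$ the term of order
$|p_1|^{-4}$ in $\KK$ cancels. The term of order $|p_1|^{-3}$ is odd in
$p_1$ and vanishes on spheres around this point. What remains behaves as
$\dd s_1\max(1,|s_1^{-u}|)$, and the same holds near $p_2=0$. With small
balls around these two points excluded and shrunk to zero, the integral
therefore converges locally uniformly for $|{\rm Re}\,u|<1$.

Finally we integrate Eq.~(\ref{Wprime}). With
$z=\ln(q^2/\mu^2)-5/3$,
\begin{equation}\label{W}
W=\frac{11}{3}C_A\,z+\frac83C_A+w_0\ln(a\ell)
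-\int_0^\infty\dd u\,e^{-u\ell}\,\frac{w(u)-w_0}{u}+d(a),
\end{equation}
where $d(0)=0$. The constant $\frac83=\frac{55}{9}-\frac{31}{9}$ is fixed
by the one-loop coefficient $a_1=\frac{31}{9}C_A+\frac53\beta_f$ of the
potential \cite{FIS}. The $\mu$-independence of $\alpha_V$ requires
\begin{equation}\label{rg}
\frac{\dd(4\pi/\alpha)}{\dd\ln\mu^2}=\beta_f+\frac{11}{3}C_A+w_0\,a
+a^2d'(a)+O(1/\beta_f).
\end{equation}
The left side was computed to all orders in $a$ by Gracey \cite{GRA96}
and has a nonzero radius of convergence. Hence $d(a)$ is a known,
convergent series. Eq.~(\ref{W}) gives the terms
$C_FC_AN_f^{j-1}\alpha^{j+1}$ of the static potential for every $j$.\\

{\bf 5.} We insert
$\beta_f\alpha_V/(4\pi)=1/\ell-W/(\beta_f\ell^2)$ into Eq.~(\ref{dm})
and write
\begin{equation}
\delta m=\frac{4C_F\mu}{\beta_f}\int_0^\infty\dd u\,e^{-u/a}
\left[B_0(u)+\frac{B_1(u)}{\beta_f}\right].
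\end{equation}
Since $\ell=1/a+z$, the leading term is
\begin{equation}
B_0(u)=\int_0^\mu\frac{\dd q}{\mu}\,e^{-uz}=\frac{e^{5u/3}}{1-2u}.
\end{equation}
The series $d(a)$ converges and has no constant term. Its product with
the factorially divergent series from $1/\ell^2$ thus affects only the
$O(1/n)$ term of Eq.~(\ref{main}), and we omit it. For the other terms
we use the convolution theorem and
$\ln(a\ell)=\int_0^\infty\dd t\,e^{-t/a}(1-e^{-tz})/t$. This gives
\begin{align}\label{B1}
B_1(u)={}&\frac{11}{3}C_A\,uB_0'(u)
+w_0\int_0^u\dd t\,\frac{u-t}{t}\,[B_0(u)-B_0(u-t)]\nonumber\\
&+B_0(u)\left[-\frac83C_A\,u
+\int_0^u\dd t\,(u-t)\,\frac{w(t)-w_0}{t}\right].
\end{align}

Compare the coefficient of $u^n$ in each term with that in $B_0$, which
tends to $e^{5/6}2^n$. For the first term the ratio is
$\frac{11}{3}C_An$. The integral in the second term maps $u^{n-1}$ to
$u^n(\sum_{j=1}^n1/j-1)$, so the ratio is
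$\frac12w_0(\ln n+\gamma_E-1)+O(1/n)$. The last bracket is analytic for
$|u|<1$, so the third ratio tends exponentially fast to its value at
$u=1/2$. This establishes Eq.~(\ref{main}), with
\begin{gather}\label{nus}
\nu_F=\Omega[w_F]-\frac32,\qquad \nu_A=\Omega[w_A]-\frac{23}{6},\\
\Omega[g]\equiv\int_0^{1/2}\dd u\,\Big(\frac12-u\Big)\frac{g(u)-g(0)}{u}
=\sum_{j=1}^\infty\frac{g^{(j)}(0)}{j\,(j+1)!\,2^{j+1}} .\label{Omega}
\end{gather}

The polynomial in Eq.~(\ref{wA}) contributes $2941/4608$ to
$\Omega[w_A]$. Partial fractions give
\begin{equation}
\Omega[\phi]=-\frac38+\frac{63}{32}\ln\frac32+\frac{15}{32}\ln\frac65 .
\end{equation}
Collecting terms we obtain Eq.~(\ref{nuA}), with
$\II=\int_0^{1/2}\dd u\,(\frac12-u)\tilde R(u)$. To write $\II$ out,
introduce the elementary functions
\begin{equation}
E_0(y)=\frac{e^{-y/2}-1+y/2}{y^2},\qquad
E_j(y)=\frac{(-1)^j}{j!}\,\frac{\dd^jE_0}{\dd y^j}.
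\end{equation}
After the $u$ integration, the rules (\ref{rules}) become
$1/\ell_i\to E_0(y_i)$ and $1/L^{j+1}\to E_j(y)$. Therefore
\begin{align}\label{integral}
\II=\int_0^\infty\dd\sigma\,\bigg\{&\Theta(\sigma-\tfrac14)
(\sigma-\tfrac14)\langle\hat\KK\rangle+3E_0+\frac32E_1\nonumber\\
&+\frac{\Theta(\sigma-1)}{\sigma}\Big[5E_0
+\Big(\frac{121}{24}+3\ln\sigma\Big)E_1+\frac34E_2+\frac14E_3\Big]\bigg\},
\end{align}
where $E_j=E_j(\ln\sigma)$ and
\begin{equation}
\hat\KK=\frac{K(-y_1)E_0(y_1)-K(-y_2)E_0(y_2)}{s_1s_2\,(y_2-y_1)}
+\sum_{i=1,2}\frac{y_iE_0(y_i)Z_i}{2s_i}.
\end{equation}
The polynomial $K$ is that of Eq.~(\ref{K}), the kinematics is given by
Eq.~(\ref{coordinates}), and the points $s_i=0$ are excluded
symmetrically as above. The integral contains no coupling, regulator or
colour factor.

The list (\ref{table}) also answers, at this order, the question at the
end of Ref.~\cite{BEN94}. The term linear in $n$ in Eq.~(\ref{main})
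arises in Landau gauge as
\begin{equation}
\frac{11}{3}=\frac{13}{6}-\frac32+3 .
\end{equation}
The three terms come from the gluon and ghost loops, the dressed
three-gluon graph and the crossed chains. The three-gluon graph does
contribute, as suggested there, but in this gauge the crossed chains are
needed as well.\\

{\bf 6.} The values $11/3$ and $w_A(0)=5$ were not put in, and they agree
with Eq.~(\ref{betas}). We give two further checks.

The first tests the finite part of the integral. The coefficient $R_1$
of $1/\ell$ in $R$ is the cutoff-independent part of the integral of the
$1/\ell$ term of $\KK$. This term is linear in $y_i$, $F_i$ and $H$.
After averaging over angles at fixed $s_1=s$, the logarithms contribute
\begin{equation}
\int_0^1\dd s\,\ln s\left[\frac{21}{4}-s-\frac{s^2}{4}-\frac{3}{1-s}\right]
-\int_1^\infty\dd s\,\frac{3\ln s}{s(s-1)}=-\frac{179}{36}.
\end{equation}
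The triangle functions enter through the integrand
\begin{equation}
\frac{-24\Delta^2H+[(6-12\Delta^2)(s_1+s_2)-6]F_3
+8(\Delta^2+3c_2)F_1}{s_1s_2}+\frac{24(c_1-\Delta^2)F_1}{s_1^2}.
\end{equation}
Expressed in $s_1$ and $s_2$, the part that retains both propagators is
$(6H-6F_3-7F_1-7F_2)/(s_1s_2)$ after symmetrization, and it integrates to
$-1/3$. For the rest, a Mellin--Barnes representation of the denominator
in Eq.~(\ref{param}) gives
$-11-\sum_{j\ge1}\rho'(j)=\frac{31}{18}-8\zeta_3$, where
\begin{equation}
\rho(j)=\frac4j-\frac7{j+2}+\frac3{j+3}-\frac{2}{(j+1)^2}
-\frac{8}{(j+2)^2}+\frac{6}{(j+3)^2}.
\end{equation}
Thus $\tilde R(0)=R_1=-\frac{43}{12}-8\zeta_3$, and Eq.~(\ref{wA}) yields
\begin{equation}\label{w1}
w_A'(0)=\frac18+14\zeta_3 .
\end{equation}
The same number can be extracted from the literature. The two-loop
coefficient of the potential contains
$-(\frac{1798}{81}+\frac{56}{3}\zeta_3)C_ATN_f$ \cite{TWO}, and $\beta_2$
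contains $\frac{158}{27}C_AT^2N_f^2$ \cite{RVL}. Matching these to
Eqs.~(\ref{W}) and (\ref{rg}) requires
\begin{equation}
w_A'(0)=\frac34\left(\frac{1798}{81}+\frac{56}{3}\zeta_3\right)
-\frac{310}{27}-\frac{25}{3}+\frac{79}{24},
\end{equation}
which equals Eq.~(\ref{w1}).

The second check involves all orders in $a$. Individual graphs have an
ambiguity of order $e^{-\ell}\sim\Lambda^2/q^2$. It corresponds to the
gauge-dependent operator $A^2$ and should cancel. For an integral
$\int_0\dd s\,\chi(\ell+\ln s)$ the ambiguity is proportional to
$e^{-\ell}\,{\rm Res}_{L=0}\,e^L\chi(L)$. Expand $\KK$ about $p_1=0$,
using Eq.~(\ref{Aexp}) with gluons 1 and 3 interchanged. Graphs (a), (b)
and (c) give the residues
\begin{equation}
-\frac{3(\ell+1)^2}{2\ell},\qquad
\frac12-\frac{(\ell+1)^2}{\ell},\qquad
\frac{5(\ell+1)^2}{2\ell}-\frac98\ell-\frac{11}{4}.
\end{equation}
With the equal contribution from $p_2=0$ they add up to
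$-\frac94\ell-\frac92$. The subtraction $-J_0$ in Eq.~(\ref{R}) gives
$+\frac92$. Since $\phi(u)/u=\frac94(1-u)^{-2}+O(1)$ near $u=1$, graph
(d) gives $+\frac94\ell$. The total is zero.\\

{\bf 7.} Eqs.~(\ref{wF}) and (\ref{nus}) give $\nu_F=-1.7767$. The
constant called $N$ in Ref.~\cite{BEN94} is our $N/\Gamma(1+b)$. In the
abelian theory ($C_F=T=1$, $C_A=0$) its $1/N_f$ coefficient is therefore
$-\frac34(\nu_F+\frac32\gamma_E)=0.6831$. This is the number obtained
there from the vacuum polarization alone. It is the complete abelian
answer, because the omitted two-chain graphs are removed by
exponentiation.

We have not reduced $\II$ to known constants or integrated it
numerically. Its size can be estimated from the convergent series
(\ref{Omega}). The three-loop potential \cite{SSS} and the four-loop
$\beta$-function \cite{RVL} imply
$w_A''(0)=\frac{8}{15}\pi^4-2\zeta_3-\frac{293}{6}$, so that
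\begin{equation}
\nu_A=-3.833+2.119+0.007+\ldots\approx-1.7 .
\end{equation}
We have no bound on the omitted terms, which Eq.~(\ref{nuA}) sums
exactly. In the abelian case the same truncation is accurate to about
$0.02$. For SU(3) the estimate reads $N/N_0\approx1-7.5/\beta_f$. On the
asymptotically free side, $\beta_f>0$, the correction lowers $N$. This is
the direction indicated by the four-loop estimates, which are about half
of $N_0$ for physical flavour numbers \cite{BEN21}. The correction is,
however, too large for the truncated flavour expansion to be accurate
there.

At the next order the quark box enters with four independent gluon
momenta, and the reduction to a two-dimensional integral is lost. At the
present order the components (\ref{components}) and the subtraction
procedure apply to other graphs with a dressed cubic vertex. They may
help in finding the nonabelian correction to other renormalon residues.

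\end{document}
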